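# Exponential relaxation after a quench in cooperative kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each site of $\mathbb Z^d$ be empty or occupied. Resample it at rate one, making it empty with probability $q$, provided that a prescribed pattern of empty sites is present nearby. We start this kinetically constrained model from a product measure of a different density $q_0$ and ask whether it reaches equilibrium exponentially fast. This is conjectured whenever both densities exceed the threshold of the associated bootstrap percolation, but for cooperative models it was known only for large $q$. We prove the conjecture for every oriented model in every dimension. In particular, it holds for the North-East model down to its critical density. For arbitrary models, including the two-spin facilitated Fredrickson–Andersen model at any temperature, we prove it when $q_0$ is close to $q$, with the optimal exponential rate. The first proof is a Peierls argument based on a depth-first exploration of space and time. The second rests on the fact that distant perturbations of equilibrium decay at a rate proportional to their number.

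## 1. Introduction

Let $\mathcal U$ be a finite, nonempty family of finite, nonempty subsets of $\mathbb Z^d\setminus\{0\}$, called *rules*. Write $V$ for the union of the rules and $r=\max_{y\in V}|y|$, where all distances are in the $\ell^\infty$ norm. In a configuration $\omega\in\{0,1\}^{\mathbb Z^d}$, the site $x$ is *empty* if $\omega(x)=0$ and *occupied* otherwise. Put $c_x(\omega)=1$ if all sites of $x+U$ are empty for some $U\in\mathcal U$, and $c_x(\omega)=0$ otherwise.

Let $\mu_p$ be the product measure under which each site is empty with probability $p$. Fix $q\in(0,1)$ and set $\mu=\mu_q$. The *kinetically constrained model* is the Markov process with generator
$$
\mathcal Lf=\sum_{x\in\mathbb Z^d}c_x\,(\mu^xf-f),
$$
where $\mu^x$ averages over the spin at $x$. Its semigroup $(P_t)$ is self-adjoint on $L^2(\mu)$.

These processes model liquids near the glass transition. Two basic examples are:

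- the *North-East model* [17] on $\mathbb Z^2$, whose only rule is $\{(1,0),(0,1)\}$;
- the *Fredrickson–Andersen model* FA-$j$f [7], whose rules are the sets of $j$ nearest neighbors of the origin.

The former, and the latter for $j\ge2$, are *cooperative*: finitely many empty sites can never empty infinitely many others. The dynamics is not attractive and has many frozen configurations, so the usual tools for proving convergence to $\mu$ are unavailable.

### Relaxation after a quench

A sudden change of temperature, or *quench*, corresponds to starting the process from $\mu_{q_0}$ with $q_0\ne q$. Bootstrap percolation describes an obvious obstruction to convergence. Let $[\omega]_0$ be the set of empty sites, and define
$$
[\omega]_{k+1}=[\omega]_k\cup\{x:\ x+U\subset[\omega]_k\text{ for some }U\in\mathcal U\},\qquad \theta_k(p)=\mu_p(0\notin[\omega]_k).
$$
A site outside $\bigcup_k[\omega]_k$ is never updated. Let $q_{\rm c}$ be the infimum of the $p$ for which $\theta_k(p)\to0$, and let $\tilde q_{\rm c}$ be the infimum of those for which the decay is exponential.

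It is conjectured that the process started from $\mu_{q_0}$ converges to $\mu$ exponentially fast whenever $q,q_0>\tilde q_{\rm c}$; see [10, Chapter 7] and [11]. Call $\mathcal U$ *oriented* if some linear function $h:\mathbb R^d\to\mathbb R$ is positive on $V$. Our first theorem proves the conjecture for all such families.

**Theorem 1.1.** *Let $d\ge1$, let $\mathcal U$ be oriented, and let $q\in(\tilde q_{\rm c},1)$ and $q_0\in(\tilde q_{\rm c},1]$. There exist $c,C>0$ with the following property. For every product measure $\nu$ with $\inf_x\nu(\omega(x)=0)\ge q_0$, every function $f$ of the spins in a finite set $\Lambda$, and every $t\ge0$,*
$$
\int\bigl|P_tf(\omega)-\mu(f)\bigr|\,\nu(d\omega)\le C\,|\Lambda|\,\|f\|_\infty\,e^{-ct}.
$$

**Remark 1.1.** (i) For oriented families $\tilde q_{\rm c}=q_{\rm c}$ [9]. For the North-East model, $1-q_{\rm c}$ is the critical probability of oriented site percolation.

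(ii) The threshold for $q_0$ is sharp. Let $\tau_x$ be the time of the first update at $x$. In an oriented model started from $\mu_{q_0}$, the origin is empty at time $t$ with probability $q+(q_0-q)\mathbf P(\tau_0>t)$. This does not tend to $q$ if $q_0<q_{\rm c}<q$.

### Small quenches in arbitrary models

We now drop all assumptions on the rules. Write $\|\cdot\|$ for the norm of $L^2(\mu)$. The *spectral gap* $\gamma\in[0,1]$ is the largest number such that $\|P_tg\|\le e^{-\gamma t}\|g\|$ for all $t\ge0$ and all $g$ with $\mu(g)=0$. It is positive for all $q>\tilde q_{\rm c}$ [8, 10]. In particular, it is positive for FA-$j$f with $j\le d$ at every $q$ [3].

The gap gives no direct information about a quench, because $\mu_{q_0}$ is singular with respect to $\mu$. Nevertheless, it is all that is needed when the quench is small.

**Theorem 1.2.** *Let $d\ge1$ and $\mathcal U$ be arbitrary, and assume that $\gamma>0$. There exists $c_0=c_0(d,r)>0$ such that the following holds. If $\nu$ is a product measure with*
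$$
\sup_x\bigl|\nu(\omega(x)=0)-q\bigr|\le c_0\,\gamma^d\sqrt{q(1-q)},
$$
*then, for every local function $f$ and every $t\ge0$,*
$$
\bigl|\nu(P_tf)-\mu(f)\bigr|\le C_f\,(1+t)^d\,e^{-\gamma t},
$$
*where $C_f$ depends on neither $t$ nor $\nu$.*

**Remark 1.2.** The rate is optimal, and the assumption $\gamma>0$ is necessary for exponential convergence. To see this, consider the product measures that differ slightly from $\mu$ at finitely many sites. Their densities span the local functions. If convergence at rate $a$ holds for all of them, then $\mu(fP_tf)=O(e^{-at})$ for every centered local $f$. The spectral theorem then gives $\gamma\ge a$.

Theorem 4.1 is a more general version, in which $\nu$ need not be a product measure. We do not settle the conjecture for large quenches in nonoriented models. For instance, FA-2f with small $q$ and arbitrary $q_0$ remains open.

### Proof overview

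In an oriented model, whether a site may be updated is decided by higher sites. Hence spins read at different places and times are independent, as long as no two readings come from the same update.

Suppose that a cell of sites goes without a complete update for a long time. Then, most likely, some higher cell is in an unlikely configuration. We put that cell on a stack and examine it in turn, and we remove it only after all of its sites have been updated. As a result, no update is ever read twice. If the origin is blocked up to time $t$, the exploration finds order $t$ unlikely events, while it has only exponentially many possible outcomes. This gives Theorem 1.1.

For Theorem 1.2 we expand $P_tf$ in the Fourier–Walsh basis $(\chi_A)$. The gap bounds each coefficient by a multiple of $e^{-\gamma t}$, but there are too many relevant sets $A$ for this to suffice when $d\ge2$. We show that if $A$ splits into $n$ groups that cannot interact before time $s$, then $P_s\chi_A$ decays at rate $n\gamma$. We choose one scale $s$ for each $A$, using its minimal spanning tree. The extra decay at this single scale makes the sum over $A$ converge.

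### Related work

Cancrini, Martinelli, Schonmann and Toninelli [4] proved exponential convergence for the East model on $\mathbb Z$, using the distinguished empty site of Aldous and Diaconis [1]. They also treated small quenches in dimension one; Theorem 1.2 removes the restriction on the dimension. For the East model on $\mathbb Z^d$, see Chleboun, Faggionato and Martinelli [5] and Marêché [14]. For FA-1f with large $q$, see Blondel et al. [2] and Mountford and Valle [16]. Neither East nor FA-1f is cooperative.

Kordzakhia and Lalley [13] established the ergodic properties of the North-East model. Chleboun and Martinelli [6] bounded the mixing time of oriented models in a box of side $n$ by $O(n\log n)$. The fact that updated sites of an oriented model are in equilibrium, which is Proposition 2.2(i) below, goes back to these works. Hartarsky and F. Toninelli [11] proved exponential convergence for general families when $q$ is close to $1$. To our knowledge, no exponential convergence after a quench was known for a cooperative model on $\mathbb Z^d$ with $q$ near $\tilde q_{\rm c}$.

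Our count of explorations is in the tradition of Toom's space–time Peierls argument [18] and of the execution logs of Moser and Tardos [15]. Summable Fourier–Walsh expansions were used by Holley and Stroock [12] for weakly interacting systems. Here the interaction is not weak.

### Organization of the paper

Section 2 contains the independence property of oriented models. In Section 3 we define the exploration and prove Theorem 1.1. In Section 4 we state and prove the general version of Theorem 1.2. The Appendix gives a standard bound on the speed of propagation.

## 2. Independence in oriented models

We use the usual graphical construction, starting from a product measure $\nu$. Each site $x$ has a Poisson clock of rate one and *marks* $\xi_{x,0},\xi_{x,1},\dots$, uniform on $(0,1)$. All of these are independent. Initially, $x$ is empty if and only if $\xi_{x,0}\le\nu(\omega(x)=0)$.

A ring at $x$ is *legal* if $c_x=1$ when it occurs. If the $k$th ring at $x$ is legal, then $x$ becomes empty if $\xi_{x,k}\le q$, and occupied otherwise. Let $\omega_t$ be the configuration at time $t$, and let $\mathbf P_\nu$ be the law of the construction. We write $\mathbf P_\omega$ when $\nu$ is the point mass at $\omega$.

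Let $n_x(t)$ be the index of the last legal ring at $x$ in $(0,t]$, with $n_x(t)=0$ if there is none. Thus $\omega_t(x)$ is read from the mark $\xi_{x,n_x(t)}$.

In this section and the next, $\mathcal U$ is oriented. We call $h(x)$ the *height* of $x$, and normalize $h$ so that $\min_Vh=1$.

**Proposition 2.1.** *Fix space–time points $(x_1,t_1),\dots,(x_m,t_m)$, and let $\xi'_1,\dots,\xi'_m$ be additional independent uniform variables. Set $Z_i=\xi'_i$ if the pair $(x_i,n_{x_i}(t_i))$ equals $(x_j,n_{x_j}(t_j))$ for some $j<i$. Otherwise set $Z_i=\xi_{x_i,n_{x_i}(t_i)}$. Then $Z_1,\dots,Z_m$ are independent and uniform.*

*Proof.* Let $a$ be one of the heights $h(x_i)$. Let $\mathcal G$ be generated by all clocks, the marks at sites of height greater than $a$, and the $\xi'_i$ with $h(x_i)>a$.

The constraint at a site involves only strictly higher sites. Hence the process on $\{h>a\}$ is $\mathcal G$-measurable, and so is $n_x(\cdot)$ whenever $h(x)\ge a$. In particular, the $Z_i$ with $h(x_i)>a$ are $\mathcal G$-measurable.

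The $Z_i$ with $h(x_i)=a$ are distinct members, chosen in a $\mathcal G$-measurable way, of an i.i.d. uniform family independent of $\mathcal G$. They are therefore i.i.d. uniform given $\mathcal G$. Apply this to the finitely many heights in decreasing order. ∎

We use two consequences. An event is *increasing* if it is preserved when empty sites are made occupied.

**Proposition 2.2.** *(i) If $f$ depends on the spins in a finite set $\Lambda$, then for every $\omega$,*
$$
|P_tf(\omega)-\mu(f)|\le2\|f\|_\infty\sum_{x\in\Lambda}\mathbf P_\omega(\tau_x>t).
$$

*(ii) Suppose that $p\le q$ and $p\le\inf_x\nu(\omega(x)=0)$. For $k=1,\dots,a$, fix a time $s_k$ and an increasing event $E_k$ depending on the spins in a finite set $B_k$. Let $\mathcal D$ be the event that $n_x(s_k)\ne n_x(s_l)$ for all $k\ne l$ and all $x\in B_k\cap B_l$. Then*
$$
\mathbf P_\nu\bigl(\mathcal D\cap\{\omega_{s_k}\in E_k\text{ for all }k\}\bigr)\le\prod_{k=1}^a\mu_p(E_k).
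$$

*Proof.* For (i), apply Proposition 2.1 under $\mathbf P_\omega$ to the points $(x,t)$ with $x\in\Lambda$. The configuration $\mathbf 1\{Z_x>q\}$ has law $\mu$ on $\Lambda$. It agrees with $\omega_t$ at every $x$ with $\tau_x\le t$.

For (ii), apply it to the points $(x,s_k)$ with $x\in B_k$. The configurations $\eta_k(x)=\mathbf 1\{Z_{x,k}>p\}$ are independent, with law $\mu_p$ on $B_k$. On $\mathcal D$ we have $\omega_{s_k}\le\eta_k$ on $B_k$ for every $k$. ∎

## 3. Space–time exploration

By Proposition 2.2(i), it suffices to bound the tail of $\tau_x$. For this we need only polynomial decay of $\theta_k$.

**Theorem 3.1.** *Let $\mathcal U$ be oriented, and let $p\le q$ satisfy $\liminf_{k\to\infty}k^{4d}\theta_k(p)=0$. There exists $T=T(\mathcal U,p,q)$ such that, for every product measure $\nu$ with $\inf_y\nu(\omega(y)=0)\ge p$,*
$$
\mathbf P_\nu(\tau_x>nT)\le2^{-n}\qquad\text{for all }x\in\mathbb Z^d\text{ and all integers }n\ge0.
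$$

We define the cells in Section 3.1 and the exploration in Section 3.2. The proof is completed in Section 3.3.

### 3.1. Cells and time intervals

Let $L=\max_Vh$. Let $\mathcal C_a$ be the set of points of height at most $a$ that are finite sums of elements of $V$, including the empty sum $0$. Such a sum has at most $a$ terms, so $|\mathcal C_a|\le(2ra+1)^d$. For an integer $R\ge1$, put
$$
\Delta=\mathcal C_{LR},\qquad\Gamma=\mathcal C_{LR+L}\setminus\mathcal C_{LR},\qquad K=|\Gamma|,\qquad\delta=(2K+4)^{-3}.
$$
Since $1\le K=O(R^d)$, we can fix $R$ so that
$$
2K\,\theta_R(p)\le\delta.\tag{1}
$$

We call $x+\Delta$ the *cell* of $x$, and the elements of $x+\Gamma$ the *children* of $x$. Heights in the cell of $x$ lie in $[h(x),h(x)+LR]$, while every child of $x$ has height greater than $h(x)+LR$. Hence
$$
\text{the cell of a site is disjoint from the cells of all its strict descendants.}\tag{2}
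$$

Let $E_z=\{\omega:z\notin[\omega]_R\}$. This event is increasing, depends only on the cell of $z$, and has $\mu_p$-probability $\theta_R(p)$.

**Lemma 3.2.** *There exists $\rho=\rho(\mathcal U,R,q)>0$ such that the following holds. If $\omega\notin E_z$ for every child $z$ of $x$, then with $\mathbf P_\omega$-probability at least $\rho$, every site in the cell of $x$ has a legal ring in $(0,1]$.*

*Proof.* Let $W=x+\mathcal C_{2LR+L}$, which contains the cells of $x$ and of its children. Order $W$ by decreasing height, breaking ties arbitrarily. Consider the event that each clock in $W$ rings exactly once in $(0,1]$, that the rings occur in this order, and that all their marks are at most $q$. Its probability is $\rho=(q/e)^{|W|}/|W|!$.

On this event, call $y\in W$ *cleared* if it is empty from its ring until time $1$. A site of $W$ is cleared if it is initially empty or if its ring is legal. Moreover, the ring at $y$ is legal if all sites of $y+U$ are cleared for some rule $U$, because these sites ring before $y$.

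By induction on $k$, it follows that $y$ is cleared whenever $y\in[\omega]_k$ and $y+\mathcal C_{Lk}\subset W$. Thus all children of $x$ are cleared. Finally, $\Delta+V\subset\Delta\cup\Gamma$. A second induction, on decreasing height, shows that the ring at each site of $x+\Delta$ is legal. ∎

Fix an even integer $T\ge2$ such that
$$
(1-\rho)^{T/2}\le\delta.\tag{3}
$$
For $j\ge0$, let $I_j=(jT,(j+1)T]$ and $J_j=\{jT,jT+1,\dots,(j+1)T-1\}$. We say that a site $x$ is:

- *renewed at step $j$* if every site in its cell has a legal ring in $I_j$;
- *bad at step $j$* if $\omega_s\in E_x$ for at least $T/(2K)$ of the times $s\in J_j$;
- *late at step $j$* if it is not renewed at step $j$, although none of its children is bad at step $j$.

Let $\mathcal F_t$ be generated by the initial configuration and by the rings up to time $t$, together with their marks.

**Lemma 3.3.** *The event that $x$ is late at step $j$ belongs to $\mathcal F_{(j+1)T}$. Its conditional probability given $\mathcal F_{jT}$ is at most $\delta$.*

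*Proof.* Measurability is clear. Let $\sigma_1<\sigma_2<\cdots$ be the successive integer times $s\ge jT$ at which $\omega_s\notin E_z$ for all children $z$ of $x$. These are stopping times.

If no child is bad, then fewer than $K\cdot T/(2K)=T/2$ times of $J_j$ are excluded. So, if $x$ is late, then $\sigma_1,\dots,\sigma_{T/2}\in J_j$. Moreover, for each $i\le T/2$, some site in the cell of $x$ has no legal ring in $(\sigma_i,\sigma_i+1]$. By Lemma 3.2 and the Markov property, this has conditional probability at most $(1-\rho)^{T/2}$. Now use (3). ∎

### 3.2. A depth-first exploration

Fix $x$ and $n$, and suppose that $\tau_x>nT$. We maintain a stack of sites, which initially contains only $x$. For $j=0,\dots,n-1$, let $y$ be the top of the stack and perform exactly one of the following operations.

1. If $y$ is renewed at step $j$, *pop* it from the stack.
2. If $y$ is late at step $j$, *wait*, leaving the stack unchanged.
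3. Otherwise, some child $y+g$ with $g\in\Gamma$ is bad at step $j$. *Push* the first such child, in a fixed order of $\Gamma$, onto the stack.

The site $x$ has no legal ring, so it is never popped and the stack is never empty.

The *record* of the exploration is the word of length $n$ in the alphabet $\{\mathrm{pop},\mathrm{wait}\}\cup\Gamma$ that lists the operations. It determines the stack at every step. For a word $\mathsf w$, let $H_{\mathsf w}$ be the event that $\tau_x>nT$ and the record is $\mathsf w$.

**Lemma 3.4.** *If $\mathsf w$ has $a$ pushes and $b$ waits, then $\mathbf P_\nu(H_{\mathsf w})\le\delta^{\max\{a,b\}}$.*

*Proof.* We may assume that $H_{\mathsf w}$ is nonempty. The word specifies $b$ distinct steps and, for each of them, a site that must be late. Successive conditioning and Lemma 3.3 give $\mathbf P_\nu(H_{\mathsf w})\le\delta^b$.

The word also specifies the pushed sites $z_1,\dots,z_a$ and their steps $j_1<\dots<j_a$. For $\mathbf s=(s_1,\dots,s_a)\in\prod_kJ_{j_k}$, let $\mathcal D(\mathbf s)$ be the event of Proposition 2.2(ii) with $B_k=z_k+\Delta$. We claim that
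$$
H_{\mathsf w}\subset\mathcal D(\mathbf s)\qquad\text{for every }\mathbf s.\tag{4}
$$
Take $k<l$. If the $k$th pushed entry is still on the stack at step $j_l$, then $z_l$ is a strict descendant of $z_k$. In this case $B_k\cap B_l=\varnothing$ by (2).

Otherwise, that entry was popped at some step $j$ with $j_k<j<j_l$. Every site $y\in B_k$ then has a legal ring in $I_j\subset(s_k,s_l]$, so $n_y(s_k)\ne n_y(s_l)$. This proves (4).

On $H_{\mathsf w}$, each $z_k$ is bad at step $j_k$. So at least $(T/(2K))^a$ of the $T^a$ choices of $\mathbf s$ satisfy $\omega_{s_k}\in E_{z_k}$ for all $k$. By (4), Proposition 2.2(ii) and (1),
$$
\mathbf P_\nu(H_{\mathsf w})\le\Bigl(\frac{2K}{T}\Bigr)^a\sum_{\mathbf s}\mathbf P_\nu\bigl(\mathcal D(\mathbf s)\cap\{\omega_{s_k}\in E_{z_k}\text{ for all }k\}\bigr)\le\bigl(2K\theta_R(p)\bigr)^a\le\delta^a.\qquad∎
$$

### 3.3. Completing the proofs

*Proof of Theorem 3.1.* A record has at most as many pops as pushes. Hence $2a+b\ge n$, and so $\max\{a,b\}\ge n/3$. There are at most $(K+2)^n$ records. Lemma 3.4 gives
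$$
\mathbf P_\nu(\tau_x>nT)\le(K+2)^n\delta^{n/3}=2^{-n}.\qquad∎
$$

*Proof of Theorem 1.1.* Let $p=\min\{q,q_0\}$. Since $p>\tilde q_{\rm c}$ and $\theta_k$ is nonincreasing in the density, $\theta_k(p)$ decays exponentially. Thus Theorem 3.1 applies. Integrating Proposition 2.2(i) against $\nu$ gives the bound $2|\Lambda|\,\|f\|_\infty2^{-\lfloor t/T\rfloor}$. ∎

## 4. Small quenches

In this section $\mathcal U$ is arbitrary. We use only that $c_x$ is an indicator function of the spins within distance $r$ of $x$, other than the spin at $x$. For finite $A\subset\mathbb Z^d$, define
$$
\chi_A(\omega)=\prod_{x\in A}\frac{\mathbf 1\{\omega(x)=0\}-q}{\sqrt{q(1-q)}}.
$$
These functions form an orthonormal basis of $L^2(\mu)$.

**Theorem 4.1.** *Assume that $\gamma>0$. There exists $c_0=c_0(d,r)>0$ such that the following holds with $\varepsilon=c_0\gamma^d$. If $\nu$ is a probability measure with $|\nu(\chi_A)|\le\varepsilon^{|A|}$ for all finite $A$, then, for every local $f$ and all $t\ge0$,*
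$$
|\nu(P_tf)-\mu(f)|\le C_f(1+t)^de^{-\gamma t},
$$
*where $C_f$ depends only on $f$, $d$ and $r$.*

Theorem 1.2 is the special case of product measures. Below, $C$, $C_1$ and $C_2$ denote constants that depend only on $d$ and $r$. We set
$$
v=(2r+1)^de^r,\qquad w=16(v+2).
$$

### 4.1. The semigroup as a random product

Let $\Pi_xg=(1-c_x)g+c_x\mu^xg$. This operator is a conditional expectation under $\mu$, so it preserves means and contracts $\|\cdot\|$. If $g'$ does not depend on the spin at $x$, then $\Pi_x(gg')=g'\Pi_xg$.

Take independent Poisson clocks of rate one at all sites. An *$s$-path* is a sequence $x_0,\dots,x_k$, with $k\ge0$ and $|x_i-x_{i-1}|\le r$, such that the clocks at $x_0,\dots,x_{k-1}$ ring at increasing times in $[0,s]$. Let $S_s(A)$ be the set of endpoints of $s$-paths starting in $A$. For finite $A$ it is almost surely finite, by Lemma A.1.

Let $g$ be a function of the spins in $A$. Define $\Phi_sg$ by applying $\Pi_x$ at each ring of each site $x$ during $[0,s]$, in chronological order. A ring has no effect unless its site has already been reached from $A$. Thus only finitely many rings matter, and $\Phi_sg$ depends only on the spins in $S_s(A)$.

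Condition on the clocks in the graphical construction and reverse time on $[0,s]$. This gives
$$
P_sg=\mathbf E[\Phi_sg],\tag{5}
$$
where $\mathbf E$ averages over the clocks. Moreover, if $g'$ is a function of the spins in $A'$, then
$$
\Phi_s(gg')=\Phi_sg\cdot\Phi_sg'\qquad\text{whenever }S_s(A)\cap S_s(A')=\varnothing.\tag{6}
$$

### 4.2. Well separated groups

The next lemma is the main estimate of this section. Part (i) will be used for groups that have time to interact, and part (ii) for groups that do not.

**Lemma 4.2.** *Let $A$ be the union of nonempty finite sets $A_1,\dots,A_n$ at pairwise distance at least $D>0$, and let $0\le s\le D/w$. Then:*

*(i) $\|P_s\chi_A\|\le C_1^{|A|}e^{-\gamma ns}$.*

*(ii) If $f$ depends on the spins in a set $\Lambda$ of diameter at most $D/2$, then*
$$
|\mu(fP_s\chi_A)|\le C_1^{|A|}\,\|f\|\,e^{-2(n-1)D/w}.
$$

*Proof.* If $D<8r$, then $D/w\le1$ and both bounds hold with $C_1=e^2$. So assume that $D\ge8r$. Let
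$$
N_i=\{y:\operatorname{dist}(y,A_i)<D/4\},\qquad M_i=\{y:\operatorname{dist}(y,A_i)<D/2\}.
$$
The sets $M_i$ are disjoint. We define two events for each $i$.

- $G'_i$ is the event that $S_s(A_i)\subset N_i$. It is determined by the clocks in $N_i$.
- $G''_i$ is the event that there is no $s$-path that starts in $M_i\setminus N_i$ within distance $r$ of $M_i^{\rm c}$, stays in $M_i\setminus N_i$ until its last step, and ends in $N_i$. It is determined by the clocks in $M_i\setminus N_i$.

On $G''_i$, no $s$-path from outside $M_i$ reaches $N_i$. The events $G_i=G'_i\cap G''_i$ are independent.

A path violating $G'_i$ or $G''_i$ starts in $M_i$ and covers distance at least $D/4-r\ge D/8$. Since $|M_i|\le|A_i|(D+1)^d$, Lemma A.1 gives
$$
p_i:=\mathbf P(G_i^{\rm c})\le|A_i|(D+1)^de^{vs-D/8}\le C|A_i|\,e^{vD/w-D/16}=C|A_i|\,e^{-2D/w}.\tag{7}
$$

We split (5) according to the set $I$ of indices $i$ for which $G_i$ occurs. Put
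$$
A^I=\bigcup_{i\notin I}A_i,\qquad N^I=\bigcup_{i\in I}N_i,\qquad F^I=\bigcap_{i\in I}G''_i\cap\bigcap_{i\notin I}G_i^{\rm c}.
$$
On $F^I$, the set $S_s(A^I)$ avoids $N^I$. Hence $\mathbf 1_{F^I}\Phi_s\chi_{A^I}$ involves only clocks and spins outside $N^I$. Likewise, $\mathbf 1_{G'_i}\Phi_s\chi_{A_i}$ involves only clocks and spins in $N_i$. By (6) and the independence of the clocks,
$$
P_s\chi_A=\sum_Ig^I\prod_{i\in I}g_i,\qquad\text{where}\quad g_i=\mathbf E[\mathbf 1_{G'_i}\Phi_s\chi_{A_i}],\quad g^I=\mathbf E[\mathbf 1_{F^I}\Phi_s\chi_{A^I}].\tag{8}
$$
In each term the factors depend on disjoint sets of spins. They are therefore independent under $\mu$, and their norms multiply.

Since $\Phi_s$ is a contraction, we have $\|g^I\|\le\prod_{i\notin I}p_i$ and
$$
\|g_i\|\le\|P_s\chi_{A_i}\|+p_i\le e^{-\gamma s}+p_i.
$$
Using (7) and $\gamma s\le D/w$, we obtain
$$
\|P_s\chi_A\|\le\prod_{i=1}^n(e^{-\gamma s}+2p_i)\le e^{-\gamma ns}\prod_{i=1}^n(1+2C|A_i|)\le e^{2C|A|}e^{-\gamma ns}.
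$$
This proves (i).

For (ii), note that the sets $N_i$ are at pairwise distance greater than $D/2$. So we may assume that $\Lambda$ misses $N_2,\dots,N_n$. Each $g_i$ has mean zero, because $\Phi_s$ preserves means for every realization of the clocks. Hence a term of (8) is orthogonal to $f$ as soon as $I$ contains an index $i\ge2$. The remaining terms give
$$
|\mu(fP_s\chi_A)|=\Bigl|\mathbf E\bigl[\mathbf 1_{G_2^{\rm c}\cap\dots\cap G_n^{\rm c}}\,\mu(f\,\Phi_s\chi_A)\bigr]\Bigr|\le\|f\|\prod_{i=2}^np_i.
$$
Part (ii) follows from (7) and the inequality $C|A_i|\le e^{C|A_i|}$. ∎

### 4.3. Choosing the scale

Let $A$ have $m\ge1$ points. Fix a minimal spanning tree of $A$, and let $D_1\ge\dots\ge D_{m-1}$ be its edge lengths. Define the *spread* of $A$ by
$$
X(A)=\max_{1\le j\le m-1}jD_j,
$$
with $X(A)=0$ if $m=1$.

**Lemma 4.3.** *Let $f$ depend on the spins in $\Lambda$, and let $t\ge2\operatorname{diam}(\Lambda)/w$. For every nonempty finite $A$,*
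$$
|\mu(\chi_AP_tf)|\le C_1^{|A|}\,\|f\|\,e^{-\gamma t}e^{-\gamma X(A)/w}.
$$

*Proof.* By self-adjointness, the left-hand side equals $|\mu(fP_t\chi_A)|$. The case $|A|=1$ follows from the definition of $\gamma$.

Otherwise, choose $j$ with $X(A)=jD_j$. Deleting the $j$ longest edges of the tree splits $A$ into $j+1$ groups. These are at pairwise distance at least $D_j$. Indeed, a shorter edge between two groups could replace one of the deleted edges, contradicting minimality.

If $D_j\le wt$, apply Lemma 4.2(i) with $D=D_j$ and $s=D_j/w$. Since $P_s\chi_A$ has mean zero,
$$
\|P_t\chi_A\|\le e^{-\gamma(t-s)}\,C_1^{|A|}e^{-\gamma(j+1)s}=C_1^{|A|}e^{-\gamma t}e^{-\gamma X(A)/w}.
$$
If $D_j>wt$, then $\operatorname{diam}(\Lambda)\le D_j/2$, and we apply Lemma 4.2(ii) with $D=D_j$ and $s=t$. The result follows because $2jD_j/w\ge t+X(A)/w$ and $\gamma\le1$. ∎

The next lemma shows that decay in the spread controls the number of sets.

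**Lemma 4.4.** *There exists $C_2\ge1$ such that, for all $\kappa\in(0,1]$, $x\in\mathbb Z^d$ and $m\ge1$,*
$$
\sum_{A\ni x,\ |A|=m}e^{-\kappa X(A)}\le(C_2\kappa^{-d})^{m-1}.
$$

*Proof.* Since $D_j\le X(A)/j$,
$$
\sum_{j=1}^{m-1}\sqrt{\kappa D_j}\le2\sqrt{\kappa X(A)(m-1)}\le\kappa X(A)+m-1.
$$
Thus $e^{-\kappa X(A)}\le\prod_je^{1-\sqrt{\kappa D_j}}$.

Root the spanning tree at $x$. Then $A$ is determined by a rooted plane tree with $m-1$ edges, together with a displacement in $\mathbb Z^d$ for each edge. There are at most $4^{m-1}$ such trees. So the sum is at most
$$
\Bigl(4e\sum_{y\in\mathbb Z^d}e^{-\sqrt{\kappa|y|}}\Bigr)^{m-1},
$$
and the sum over $y$ is at most $C\kappa^{-d}$. ∎

### 4.4. Completing the proof of Theorem 4.1

Let $f$ depend on the spins in a nonempty finite set $\Lambda$. By enlarging $C_f$, we may assume that $t\ge1+2\operatorname{diam}(\Lambda)/w$. Write $a_A=\mu(\chi_AP_tf)$ and $\kappa=\gamma/(2w)$.

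We first account for the position of a nonempty set $A$. Let $\ell=\operatorname{dist}(A,\Lambda)$. The function $\Phi_tf$ is orthogonal to $\chi_A$ unless $S_t(\Lambda)$ meets $A$. So, if $\ell\ge wt$, then (5) and Lemma A.1 give
$$
|a_A|\le|\Lambda|\,\|f\|\,e^{vt-\ell}\le|\Lambda|\,\|f\|\,e^{-\gamma t}e^{-\ell/2}.
$$
For such $A$ we take the geometric mean of this bound and that of Lemma 4.3. For the other $A$ we use Lemma 4.3 alone. In both cases,
$$
|a_A|\le|\Lambda|\,\|f\|\,C_1^{|A|}\,e^{-\gamma t}e^{-\kappa X(A)}\sum_{x\in A}\varphi_t(x),\tag{9}
$$
where $\varphi_t(x)=1$ if $\operatorname{dist}(x,\Lambda)<wt$, and $\varphi_t(x)=e^{-\operatorname{dist}(x,\Lambda)/4}$ otherwise. Note that $\sum_{x\in\mathbb Z^d}\varphi_t(x)\le C|\Lambda|t^d$.

Set $\varepsilon=\kappa^d/(2C_1C_2)$, which has the form $c_0(d,r)\gamma^d$. By (9) and Lemma 4.4,
$$
\sum_{A\ne\varnothing}\varepsilon^{|A|}|a_A|\le C|\Lambda|^2\|f\|\,t^de^{-\gamma t}\sum_{m\ge1}(\varepsilon C_1)^m(C_2\kappa^{-d})^{m-1}\le C|\Lambda|^2\|f\|_\infty\,t^de^{-\gamma t}.\tag{10}
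$$

Finally, $P_tf$ is continuous on $\{0,1\}^{\mathbb Z^d}$. Its conditional expectation under $\mu$, given the spins in a box $B$, is $\sum_{A\subset B}a_A\chi_A$. This converges uniformly to $P_tf$ as $B\uparrow\mathbb Z^d$. Since $a_\varnothing=\mu(f)$,
$$
|\nu(P_tf)-\mu(f)|=\lim_{B\uparrow\mathbb Z^d}\Bigl|\sum_{\varnothing\ne A\subset B}a_A\,\nu(\chi_A)\Bigr|\le\sum_{A\ne\varnothing}\varepsilon^{|A|}|a_A|.
$$
Together with (10), this proves Theorem 4.1, and hence Theorem 1.2. ∎

## Appendix: A standard propagation estimate

**Lemma A.1.** *Let $x\in\mathbb Z^d$ and $s,D\ge0$. The probability that some $s$-path from $x$ ends at distance at least $D$ from $x$ is at most $e^{vs-D}$.*

*Proof.* Such a path has at least $k=\lceil D/r\rceil$ steps. With $M=(2r+1)^d$, there are at most $M^k$ choices for its first $k$ steps. For each choice, the expected number of increasing sequences of ring times is $s^k/k!$. The probability is therefore at most
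$$
\frac{(Ms)^k}{k!}\le e^{-rk}\exp(Me^rs)\le e^{vs-D}.\qquad∎
$$

## References

[1] Aldous, D. and Diaconis, P. (2002). The asymmetric one-dimensional constrained Ising model: rigorous results. *J. Stat. Phys.* **107** 945–975.

[2] Blondel, O., Cancrini, N., Martinelli, F., Roberto, C. and Toninelli, C. (2013). Fredrickson–Andersen one spin facilitated model out of equilibrium. *Markov Process. Related Fields* **19** 383–406.

[3] Cancrini, N., Martinelli, F., Roberto, C. and Toninelli, C. (2008). Kinetically constrained spin models. *Probab. Theory Related Fields* **140** 459–504.

[4] Cancrini, N., Martinelli, F., Schonmann, R. and Toninelli, C. (2010). Facilitated oriented spin models: some non equilibrium results. *J. Stat. Phys.* **138** 1109–1123.

[5] Chleboun, P., Faggionato, A. and Martinelli, F. (2015). Mixing time and local exponential ergodicity of the East-like process in $\mathbb Z^d$. *Ann. Fac. Sci. Toulouse Math.* **24** 717–743.

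[6] Chleboun, P. and Martinelli, F. (2013). Mixing time bounds for oriented kinetically constrained spin models. *Electron. Commun. Probab.* **18**, no. 60.

[7] Fredrickson, G. H. and Andersen, H. C. (1984). Kinetic Ising model of the glass transition. *Phys. Rev. Lett.* **53** 1244–1247.

[8] Hartarsky, I. (2021). $\mathcal U$-bootstrap percolation: critical probability, exponential decay and applications. *Ann. Inst. Henri Poincaré Probab. Stat.* **57** 1255–1280.

[9] Hartarsky, I. (2022). Bootstrap percolation, probabilistic cellular automata and sharpness. *J. Stat. Phys.* **187**, no. 21.

[10] Hartarsky, I. and Toninelli, C. (2025). *Kinetically Constrained Models*. SpringerBriefs in Mathematical Physics. Springer, Cham.

[11] Hartarsky, I. and Toninelli, F. (2024). Kinetically constrained models out of equilibrium. *Probab. Math. Phys.* **5** 461–489.

[12] Holley, R. A. and Stroock, D. W. (1976). A martingale approach to infinite systems of interacting processes. *Ann. Probab.* **4** 195–228.

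[13] Kordzakhia, G. and Lalley, S. P. (2006). Ergodicity and mixing properties of the northeast model. *J. Appl. Probab.* **43** 782–792.

[14] Marêché, L. (2019). Exponential convergence to equilibrium for the $d$-dimensional East model. *Electron. Commun. Probab.* **24**, no. 55.

[15] Moser, R. A. and Tardos, G. (2010). A constructive proof of the general Lovász local lemma. *J. ACM* **57**, Art. 11.

[16] Mountford, T. and Valle, G. (2019). Exponential convergence for the Fredrickson–Andersen one-spin facilitated model. *J. Theoret. Probab.* **32** 282–302.

[17] Reiter, J., Mauch, F. and Jäckle, J. (1992). Blocking transitions in lattice spin models with directed kinetic constraints. *Phys. A* **184** 458–476.

[18] Toom, A. L. (1980). Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems* 549–575. Dekker, New York.
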